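# A short proof of the core theorem for the stochastic Allen–Cahn equation with logarithmic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scarpa and Zanella identified the generator of the stochastic Allen–Cahn equation, with singular potential and degenerate multiplicative noise, as the closure of its Kolmogorov operator in $L^2$ of an invariant measure. We give a short proof. It uses the backward equation of a finite-dimensional diffusion, Gronwall's lemma and dominated convergence. It needs neither their dissipativity condition nor second derivatives of the noise coefficients, and it shows that cylinder functions already form a core.

## 1. Introduction

### 1.1 Setting

Let $\mathcal O\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. Let $H=L^2(\mathcal O)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$, and write $\|\cdot\|_4$ for the norm of $L^4(\mathcal O)$. Let $V=H^1_0(\mathcal O)$ (Dirichlet case) or $V=H^1(\mathcal O)$ (Neumann case). Let $\Delta$ be the self-adjoint Laplacian with form domain $V$, and let $Z$ be its domain. Put
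$$\mathcal A=\{x\in H:\ |x|\le1\text{ a.e.}\}.$$
For $\nu>0$ and independent Brownian motions $W_k$, consider
$$du=(\nu\Delta u-F'(u))\,dt+\sum_k h_k(u)\,dW_k,\qquad u_0=x\in\mathcal A. \tag{1}$$
We make the standing assumptions of [SZ].

**(H1)** $F\in C([-1,1])\cap C^3(-1,1)$, $F\ge0$, $F'(0)=0$, $F''\ge-K$ for some $K>0$, and $F'(r)\to\pm\infty$ as $r\to\pm1$.

**(H2)** $h_k\in C^1([-1,1])$, $h_k(\pm1)=0$, and $C_B:=\sum_k\big(\|h_k\|_{C^1}^2+\|h_k^2F''\|_\infty\big)<\infty$.

The logarithmic potential satisfies (H1) after adding a constant. We set $F'(\pm1)=\pm\infty$, and a norm is $+\infty$ outside its space.

Equation (1) has a unique variational solution $u^x$. This is a continuous adapted $\mathcal A$-valued process that satisfies (1) in $V^*$ and has $\mathbb E\int_0^t(\|u_s\|_V^2+\|F'(u_s)\|^2)\,ds<\infty$ for all $t$. This fact goes back to Bertacco [B] and is taken as given in [SZ]. Appendix B recalls its proof in the present generality.

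Let $P_t\varphi(x)=\mathbb E\varphi(u^x_t)$, and let $\mu$ be an invariant probability measure on $\mathcal A$. Then $(P_t)$ extends to a strongly continuous contraction semigroup on $L^2(\mu)$. Denote its generator by $-L$. Thus $L$ is closed, and $\alpha+L$ has a bounded inverse for every $\alpha>0$.

The **Kolmogorov operator** is
$$L_0\varphi(x)=\big(F'(x)-\nu\Delta x,\,D\varphi(x)\big)-\frac12\sum_kD^2\varphi(x)[h_k(x),h_k(x)], \tag{2}$$
for $\varphi\in C_b^2(H)$ and $x\in\mathcal A\cap Z$ with $F'(x)\in H$. A function $\varphi\in L^2(\mu)$ is a **Friedrichs solution** of $\alpha\varphi+L_0\varphi=g$ if there are $\varphi_n$ in the domain of $L_0$ such that $\varphi_n\to\varphi$ and $(\alpha+L_0)\varphi_n\to g$ in $L^2(\mu)$.

### 1.2 Previous results

The main result of Scarpa and Zanella is [SZ, Proposition 4.4 and Theorem 4.5]; we follow the arXiv version. It states that $L_0$, with domain $C_b^2(H)|_{\mathcal A}$, is closable with closure $L$, and that Friedrichs solutions exist and are unique for large $\alpha$. Besides (H1) and (H2), it assumes
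$$h_k\in C^2([-1,1]),\qquad h_k'(\pm1)=0,\qquad\sum_k\|h_k''\|_\infty^2<\infty, \tag{3}$$
$$\nu(K_0^{-2}-1)>K+C_B/2, \tag{4}$$
where $K_0$ is the norm of the embedding $V\subset H$. With the usual $H^1$ norm, $K_0=1$ in the Neumann case, so (4) excludes that case.

Their proof regularises the coefficients and then smooths them again with an infinite-dimensional Ornstein–Uhlenbeck semigroup. It invokes a theorem on second-order Fréchet differentiability of SPDEs in the initial datum. It then balances several convergence and blow-up rates along a specific scaling of the parameters. We know of no other proof.

Related identification theorems for singular dissipative drifts are due to Da Prato and Röckner [DR], for additive noise, and to Marinelli and Scarpa [MS], in $L^1$. The uniqueness theorems of [BDRS] allow non-constant diffusion matrices. However, they require the entry $a^{ij}$ to depend only on the first $\max(i,j)$ coordinates, which fails in general for (1). The recent paper [SZ2] removes strong dissipativity from a different problem, uniqueness of the invariant measure, for a different noise.

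### 1.3 The result

Let $(e_i)$ be an orthonormal basis of $H$ with $-\Delta e_i=\lambda_ie_i$ and $\lambda_i\uparrow\infty$. Let $\pi_N$ be the orthogonal projection onto $H_N=\operatorname{span}(e_1,\dots,e_N)$. The cylinder functions are
$$\mathcal C=\{\psi\circ\pi_N:\ N\ge1,\ \psi\in C^2(H_N)\}.$$
Since $\mathcal A$ is bounded, each of them agrees near $\mathcal A$ with a function in $C_b^2(H)$. For $\varphi\in\mathcal C$ we read $(\Delta x,D\varphi(x))$ in (2) as $(x,\Delta D\varphi(x))$. Then $L_0\varphi(x)$ is defined whenever $F'(x)\in H$, and
$$|L_0\varphi(x)|\le C_\varphi(1+\|F'(x)\|),\qquad x\in\mathcal A. \tag{5}$$

**Theorem 1.** *Assume only (H1) and (H2), and let $\mu$ be any invariant probability measure.*

*(a) $L=L_0$ on $\mathcal C$, and $\mathcal C$ is a core for $L$. For every $\alpha>0$ and $g\in L^2(\mu)$, the equation $\alpha\varphi+L_0\varphi=g$ has a unique Friedrichs solution, namely $(\alpha+L)^{-1}g$.*

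*(b) Suppose the boundary condition is Neumann, or Dirichlet with $h_k(0)=0$ for all $k$. Then $\mu(Z)=1$ and (2) defines an operator in $L^2(\mu)$ with domain $C_b^2(H)|_{\mathcal A}$. This operator is closable, its closure is $L$, and (a) holds with $C_b^2(H)|_{\mathcal A}$ in place of $\mathcal C$.*

The condition in (b) loses nothing. Appendix A shows that **when it fails, formula (2) does not define an operator from $C_b^2(H)$ to $L^2(\mu)$**. The condition is used tacitly in [SZ, Lemma A.2], which needs $h_k(u)\in V$. So Theorem 1 contains the theorem of [SZ] in every case where that theorem has a meaning, and part (a) covers the remaining case too.

The main novelty is the proof. In addition, it removes (3) and (4) and gives a smaller core.

### 1.4 Method and tools

We show that a measure annihilating $(\alpha+L_0)\mathcal C$ is zero, by testing it against solutions of finite-dimensional backward equations. This duality scheme is the approximative Holmgren method of [BDRS].

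We replace the Galerkin projection by a finite-rank operator that commutes with $\Delta$ and is uniformly bounded on $L^4$. The Laplacian then produces no error, and the Hessian has a bound in $L^4$ that does not depend on the dimension. Mollifying the noise at scale $\varepsilon$ gives a Hessian of size $O(1/\varepsilon)$ and a coefficient error of size $o(\varepsilon)$. The limits can therefore be taken one after another, with no scaling between the parameters.

Controlling the drift error by a uniform gradient bound is as in [DR] and [SZ]. The use of $L^p$ norms for derivatives of Kolmogorov solutions is familiar from weak error analysis [BD]. The product $\varepsilon^{-1}\cdot o(\varepsilon)$ is the mechanism of Friedrichs' commutator lemma. The energy estimate in Lemma 4 is essentially Bertacco's.

Besides Itô's formula we use two textbook facts.

**(S1)** The embedding $V\subset L^6(\mathcal O)$ is continuous, and $e^{s\Delta}$ is a positivity-preserving contraction on $L^p(\mathcal O)$ for $2\le p\le\infty$ [O, Ch. 4].

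**(S2)** Consider an SDE in $\mathbb R^N$ driven by finitely many Brownian motions. Suppose its coefficients are $C^2$ with bounded first and second derivatives. Then its solution $Y^y_s$ is twice differentiable in mean square in the initial point $y$, and the derivatives solve the formally differentiated equations. For $g\in C_b^2$, the function $\psi_s(y)=\mathbb Eg(Y_s^y)$ is $C^{1,2}$, may be differentiated in $y$ under the expectation, and solves the backward Kolmogorov equation. No ellipticity is required. See [F, Ch. 5, §§5–6] or [K, Ch. 2, §§8–9].

By (S1) and Hölder's inequality, $(e^{s\Delta}v,v^3)\le(v,v^3)$ for $v\in H_N$. Differentiating at $s=0$ gives
$$(\Delta v,v^3)\le0,\qquad v\in H_N. \tag{6}$$

## 2. The duality argument

This section uses neither the SPDE (1) nor the measure $\mu$.

### 2.1 Approximations

**Drift.** Choose $\chi_j\in C_c^\infty(-1,1)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $[-1+1/j,\,1-1/j]$. Put $f_j(r)=\int_0^r\chi_jF''$. Then $f_j\in C_b^2(\mathbb R)$, and
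$$f_j'\ge-K\ \text{ on }\mathbb R,\qquad f_j\to F'\ \text{ and }\ |f_j|\le|F'|+K\ \text{ on }(-1,1). \tag{7}$$
The last bound holds because both $f_j$ and $F'-f_j$ vanish at $0$ and have derivative at least $-K$.

**Noise.** Extend $h_k$ to a $C^1$ function on $\mathbb R$ that is affine on each side of $[-1,1]$. The norm $\|h_k\|_{C^1}$ still refers to $[-1,1]$. For $0<\varepsilon\le1$, let $\rho_\varepsilon$ be a standard even mollifier supported in $[-\varepsilon,\varepsilon]$, and choose $k_\varepsilon$ with $\sum_{k>k_\varepsilon}\|h_k\|_{C^1}^2\le\varepsilon^2$. Put $\sigma_k=\rho_\varepsilon*h_k$ for $k\le k_\varepsilon$, and $\sigma_k=0$ otherwise. Then
$$\sum_k\|\sigma_k'\|_\infty^2\le C_B,\qquad\sum_k\|\sigma_k''\|_\infty^2\le C\varepsilon^{-2}. \tag{8}$$

Let $\omega_k\le2\|h_k\|_{C^1}$ be the modulus of continuity of $h_k'$. Since $\rho_\varepsilon$ is even, $|\rho_\varepsilon*h_k-h_k|\le\varepsilon\,\omega_k(\varepsilon)$. By dominated convergence for series,
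$$\delta(\varepsilon):=\sum_k\max_{[-1,1]}|\sigma_k-h_k|\,\max_{[-1,1]}|\sigma_k+h_k|\ \le\ 4\varepsilon\sum_k\omega_k(\varepsilon)\|h_k\|_{C^1}+\varepsilon^2=o(\varepsilon). \tag{9}$$

**Space.** The embedding $V\subset L^4$ gives
$$\|(I-\pi_N)e^{\Delta/n}x\|_4\le C\sup_{i>N}\big((1+\lambda_i)^{1/2}e^{-\lambda_i/n}\big)\,\|x\|_4 .$$
Choose $N=N(n)$ so that the right side is at most $\|x\|_4/n$, and put $T_n=\pi_Ne^{\Delta/n}$. This is a self-adjoint contraction of $H$, with range $H_N$, that commutes with $\Delta$. Moreover,
$$\|T_n\|_{L^4\to L^4}\le2,\qquad T_nx\to x\ \text{ in }L^4\quad(x\in\mathcal A). \tag{10}$$
Both claims follow from (S1). For the second, note that $e^{\Delta/n}x\to x$ in $L^2$ and $|e^{\Delta/n}x|\le1$.

### 2.2 Derivative bounds

Fix $g\in C_b^2(H)$ and $t>0$. For the rest of this section, constants $C$ may depend on $g$ and $t$ but not on $j,\varepsilon,n$. Constants $C_j$ may also depend on $j$.

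Write $f=f_j$ and $T=T_n$. In $H_N$, solve
$$dY=\big(\nu\Delta Y-Tf(TY)\big)\,ds+\sum_kT\sigma_k(Y)\,dW_k,\qquad Y_0=y,$$
and put $\psi_s(y)=\mathbb Eg(Y_s)$. Since $H_N\subset L^4$, the coefficients satisfy the hypotheses of (S2). Hence
$$\partial_s\psi_s(y)=D\psi_s(y)\big[\nu\Delta y-Tf(Ty)\big]+\frac12\sum_kD^2\psi_s(y)\big[T\sigma_k(y),T\sigma_k(y)\big]. \tag{11}$$

**Lemma 2.** *For $0\le s\le t$ and $y,z,z'\in H_N$,*
$$|D\psi_s(y)[z]|\le C\|z\|,\qquad|D^2\psi_s(y)[z,z']|\le\frac{C_j}{\varepsilon}\,\|z\|_4\|z'\|_4 .$$

*Proof.* Define random linear maps of $H_N$ by
$$Av=\nu\Delta v-T\big(f'(TY)\,Tv\big),\qquad S_kv=T\big(\sigma_k'(Y)\,v\big).$$
Since $T$ is a self-adjoint contraction, (6), (7), (8) and (10) give
$$\begin{aligned}(Av,v)&\le K\|v\|^2,&\qquad\sum_k\|S_kv\|^2&\le C_B\|v\|^2,\\ (Av,v^3)&\le4\|f'\|_\infty\|v\|_4^4,&\qquad\sum_k\|S_kv\|_4^2&\le4C_B\|v\|_4^2 .\end{aligned}$$

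The derivatives $\eta=D_yY[z]$ and $\zeta=D_y^2Y[z,z]$ solve
$$\begin{aligned}d\eta&=A\eta\,ds+\sum_kS_k\eta\,dW_k,&\eta_0&=z,\\ d\zeta&=\Big(A\zeta-T\big(f''(TY)(T\eta)^2\big)\Big)ds+\sum_k\Big(S_k\zeta+T\big(\sigma_k''(Y)\,\eta^2\big)\Big)dW_k,&\zeta_0&=0.\end{aligned}$$
The maps $A$ and $S_k$ are bounded for fixed parameters. So $\eta$, and then $\zeta$, have moments of all orders. Itô's formula in $H_N$ yields
$$\begin{aligned}\tfrac d{ds}\mathbb E\|\eta\|^2&\le(2K+C_B)\,\mathbb E\|\eta\|^2,\\ \tfrac d{ds}\mathbb E\|\eta\|_4^4&=\mathbb E\Big[4(A\eta,\eta^3)+6\sum_k\|\eta\,S_k\eta\|^2\Big]\le\big(16\|f'\|_\infty+24C_B\big)\,\mathbb E\|\eta\|_4^4,\\ \tfrac d{ds}\mathbb E\|\zeta\|^2&\le(2K+1+2C_B)\,\mathbb E\|\zeta\|^2+\Big(16\|f''\|_\infty^2+2\sum_k\|\sigma_k''\|_\infty^2\Big)\mathbb E\|\eta\|_4^4 .\end{aligned}$$
By Gronwall's lemma and (8),
$$\mathbb E\|\eta_s\|^2\le C\|z\|^2,\qquad\mathbb E\|\eta_s\|_4^4\le C_j\|z\|_4^4,\qquad\mathbb E\|\zeta_s\|^2\le C_j\varepsilon^{-2}\|z\|_4^4 .$$

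Finally,
$$D\psi_s(y)[z]=\mathbb E\,Dg(Y_s)[\eta_s],\qquad D^2\psi_s(y)[z,z]=\mathbb E\big(Dg(Y_s)[\zeta_s]+D^2g(Y_s)[\eta_s,\eta_s]\big).$$
This gives the first bound, and the second when $z'=z$. Polarisation gives the general case. ∎

### 2.3 The key proposition

**Proposition 3.** *Let $\alpha>0$, and let $m$ be a finite signed Borel measure on $\mathcal A$ with $\int\|F'(x)\|\,d|m|<\infty$. If $\int(\alpha\varphi+L_0\varphi)\,dm=0$ for all $\varphi\in\mathcal C$, then $m=0$.*

*Proof.* With $g$, $t$ and $\psi_s$ as above, put $\varphi_s(x)=\psi_s(Tx)$. Then $\varphi_s\in\mathcal C$ and $|\varphi_s|\le\|g\|_\infty$. Let $R_s=\partial_s\varphi_s+L_0\varphi_s$. The Laplacian terms from (2) and (11) cancel, leaving
$$R_s(x)=D\psi_s(Tx)\big[T\big(F'(x)-f(T^2x)\big)\big]+\frac12\sum_kD^2\psi_s(Tx)\big[T\big(\sigma_k(Tx)-h_k(x)\big),\,T\big(\sigma_k(Tx)+h_k(x)\big)\big].$$
By Lemma 2 and (10), for $s\le t$ we have $|R_s(x)|\le r_n(x)$, where
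$$r_n(x)=C\|F'(x)-f(T^2x)\|+\frac{C_j}\varepsilon\sum_k\|\sigma_k(Tx)-h_k(x)\|_4\,\|\sigma_k(Tx)+h_k(x)\|_4 .$$

The function $\partial_s\varphi_s$ is bounded on $[0,t]\times\mathcal A$, so we may differentiate under the integral. The hypothesis on $m$ gives
$$\frac d{ds}\Big(e^{-\alpha s}\int\varphi_s\,dm\Big)=e^{-\alpha s}\int R_s\,dm .$$
Integrating over $[0,t]$,
$$\Big|\int g(T_nx)\,dm\Big|\le e^{-\alpha t}\|g\|_\infty|m|(\mathcal A)+t\int r_n\,d|m| .$$

Let $n\to\infty$ with $j$ and $\varepsilon$ fixed. By (10), $T_nx\to x$ and $T_n^2x\to x$ in $L^4$, with norms bounded uniformly on $\mathcal A$. The functions $f$ and $\sigma_k$ are Lipschitz, and only finitely many $\sigma_k$ are nonzero. Dominated convergence therefore gives
$$\Big|\int g\,dm\Big|\le e^{-\alpha t}\|g\|_\infty|m|(\mathcal A)+C\int\|F'(x)-f_j(x)\|\,d|m|+C_j\frac{\delta(\varepsilon)}\varepsilon\,|m|(\mathcal A).$$

Now let $\varepsilon\to0$, which removes the third term by (9). Then let $j\to\infty$, which removes the second by (7) and dominated convergence. Then let $t\to\infty$. We obtain $\int g\,dm=0$ for every $g\in C_b^2(H)$.

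Taking $g(x)=\cos((x,z))$ and $g(x)=\sin((x,z))$ for $z\in H$ shows that the Fourier transform of $m$ vanishes. Hence $m=0$. ∎

## 3. Proof of Theorem 1

The process $\pi_Nu^x$ is a bounded finite-dimensional Itô process. So Itô's formula gives
$$\mathbb E\varphi(u_t^x)+\mathbb E\int_0^tL_0\varphi(u_s^x)\,ds=\varphi(x),\qquad\varphi\in\mathcal C,\ x\in\mathcal A. \tag{12}$$

**Lemma 4.** $\displaystyle\int\big(\|x\|_V^2+\|F'(x)\|^2\big)\,d\mu<\infty$.

*Proof.* Let $G(r)=\int_0^rf_j+\frac12(K+1)r^2$. Then $G''$ is bounded and continuous, and $G''\ge1$. For $\varphi(x)=\int_{\mathcal O}G(\pi_Nx)$, integration by parts gives
$$L_0\varphi(x)\ge\nu\|\nabla\pi_Nx\|^2+\big(\pi_NF'(x),G'(\pi_Nx)\big)-\frac12\sum_k\int_{\mathcal O}G''(\pi_Nx)\,\big(\pi_Nh_k(x)\big)^2 .$$
Insert this in (12) with $t=1$ and let $N\to\infty$. By dominated convergence,
$$\mathbb E\int_0^1\Big[\nu\|\nabla u_s\|^2+\big(F'(u_s),\,f_j(u_s)+(K+1)u_s\big)\Big]ds\le|\mathcal O|\Big(2\max_{[-1,1]}|G|+\frac12\sum_k\max_{[-1,1]}G''h_k^2\Big).$$

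The right side is bounded independently of $j$ and $x$. For its first term, use (7) and $F'\in L^1(-1,1)$, which holds because $F$ is bounded and $F'$ has constant sign near each endpoint. For its second term, use $|f_j'|\le|F''|$ and (H2).

Let $j\to\infty$, using (7) and the square integrability of $F'(u)$. Since $|u|\le1$, Young's inequality gives
$$\sup_{x\in\mathcal A}\mathbb E\int_0^1\big(\|u_s^x\|_V^2+\|F'(u_s^x)\|^2\big)\,ds<\infty .$$
Integrate in $x$ against $\mu$ and use invariance. ∎

**Proof of (a).** Let $\varphi\in\mathcal C$. By (5) and Lemma 4, $L_0\varphi\in L^2(\mu)$. Identity (12) reads $P_t\varphi-\varphi=-\int_0^tP_sL_0\varphi\,ds$. Hence $\varphi$ lies in the domain of $L$ and $L\varphi=L_0\varphi$. By invariance we also get
$$\int L_0\varphi\,d\mu=0,\qquad\varphi\in\mathcal C. \tag{13}$$

Let $\alpha>0$, and suppose $w\in L^2(\mu)$ is orthogonal to $(\alpha+L_0)\mathcal C$. By Lemma 4 and the Cauchy–Schwarz inequality, Proposition 3 applies to $m=w\mu$. So $w=0$, and $(\alpha+L_0)\mathcal C$ is dense in $L^2(\mu)$.

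Thus every $g\in L^2(\mu)$ is a limit of $(\alpha+L_0)\varphi_n$ with $\varphi_n\in\mathcal C$. Since $(\alpha+L)^{-1}$ is bounded, every such sequence $\varphi_n$ converges to $(\alpha+L)^{-1}g$. This proves existence and uniqueness of the Friedrichs solution. Taking $g=(\alpha+L)\varphi$, with $\varphi$ in the domain of $L$, shows that $\mathcal C$ is a core. ∎

**Proof of (b).** Under the hypothesis of (b), $x\in\mathcal A\cap V$ implies $h_k(x)\in V$. Hence
$$\sum_k\|\nabla\pi_Nh_k(x)\|^2\le\sum_k\|\nabla h_k(x)\|^2\le C_B\|\nabla x\|^2 .$$
Apply (13) to $\varphi(x)=\frac12\|\nabla\pi_Nx\|^2$ to get
$$\nu\int\|\Delta\pi_Nx\|^2\,d\mu\le\int\big(F'(x),\Delta\pi_Nx\big)\,d\mu+\frac{C_B}2\int\|\nabla x\|^2\,d\mu .$$
Young's inequality, Lemma 4 and monotone convergence give $\mu(Z)=1$ and $\int\|\Delta x\|^2d\mu<\infty$.

Now let $\varphi\in C_b^2(H)$ and put $\varphi_N=\varphi\circ\pi_N\in\mathcal C$. Then $\varphi_N\to\varphi$ and $L_0\varphi_N\to L_0\varphi$ at $\mu$-almost every point. Both sequences are dominated by $C_\varphi(1+\|F'(x)\|+\|\Delta x\|)$, so both converge in $L^2(\mu)$. Since $L$ is closed, $\varphi$ lies in its domain and $L\varphi=L_0\varphi$. In particular, $L_0\varphi$ depends only on the class of $\varphi$ in $L^2(\mu)$.

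So $L_0$ on $C_b^2(H)|_{\mathcal A}$ is a restriction of $L$ whose domain contains the core $\mathcal C$. It is therefore closable with closure $L$. The statement on Friedrichs solutions follows as in (a). ∎

This completes the proof of Theorem 1. The appendices concern only its setting.

## Appendix A. The condition in (b) is necessary

**Proposition 5.** *In the Dirichlet case, suppose that $\mu(Z)=1$ and that $L_0\varphi\in L^2(\mu)$ for every $\varphi\in C_b^2(H)$. Then $h_k(0)=0$ for all $k$.*

*Proof.* Every linear function $x\mapsto(x,z)$ agrees near $\mathcal A$ with a function in $C_b^2(H)$. By the hypothesis and Lemma 4, $z\mapsto(\Delta x,z)$ maps $H$ into $L^2(\mu)$. By the closed graph theorem this map is bounded. Therefore
$$\|(\Delta x,z)\|_{L^2(\mu)}\le C\|z\|,\qquad\|(x,z)\|_{L^2(\mu)}\le C\|\Delta^{-1}z\|.$$

For $z\in H_N$, identity (13) with $\varphi(x)=(x,z)^2$ gives
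$$\sum_k\int(h_k(x),z)^2\,d\mu=2\int(x,z)\,\big(F'(x)-\nu\Delta x,z\big)\,d\mu\le C\|z\|\,\|\Delta^{-1}z\| .$$
For $x\in\mathcal A\cap V$ we have $h_k(x)-h_k(0)\in H_0^1(\mathcal O)$, so
$$\big(h_k(x)-h_k(0),z\big)^2\le C_B\|\nabla x\|^2\,\|(-\Delta)^{-1/2}z\|^2\le C_B\|\nabla x\|^2\,\|z\|\,\|\Delta^{-1}z\| .$$
Combining these two bounds with Lemma 4, and using density of $\bigcup_N H_N$,
$$h_k(0)^2\,(1,z)^2\le C\|z\|\,\|\Delta^{-1}z\|,\qquad z\in H.$$

Take $z=1-e^{t\Delta}1$ and put $q=(1,z)$. Since $0\le z\le1$, we have $\|z\|^2\le q$. Also $\|\Delta^{-1}z\|=\|\int_0^te^{s\Delta}1\,ds\|\le Ct$. Hence $h_k(0)^2q^{3/2}\le Ct$.

The Dirichlet heat kernel is dominated by the Gaussian kernel $p_t$, so $z\ge p_t*1_{\mathbb R^d\setminus\mathcal O}$. For small $t$, the exterior cone property gives $z\ge c>0$ within distance $\sqrt t$ of $\partial\mathcal O$. This layer has volume at least $c\sqrt t$, so $q\ge c^2\sqrt t$. It follows that $h_k(0)^2\le Ct^{1/4}\to0$. ∎

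## Appendix B. Well-posedness of (1)

We recall the Yosida argument of [B]. Let $\beta(r)=F'(r)+Kr$, and for $0<\tau\le1$ put
$$J_\tau=(I+\tau\beta)^{-1}:\mathbb R\to(-1,1),\qquad\beta_\tau=\beta\circ J_\tau=(I-J_\tau)/\tau .$$
These functions are $C^1$ and Lipschitz. They satisfy $0\le\beta_\tau'\le\beta'\circ J_\tau$ on $\mathbb R$ and $|\beta_\tau|\le|\beta|$ on $(-1,1)$.

Replace $F'$ and $h_k$ in (1) by $F'\circ J_\tau$ and $h_k\circ J_\tau$. The new nonlinearities are Lipschitz, so there is a unique variational solution $u^\tau$ [LR, Theorem 4.2.4]. Write $v^\tau=J_\tau u^\tau$ and $b^\tau=\beta(v^\tau)$, so that $u^\tau=v^\tau+\tau b^\tau$.

The function $G(r)=\int_0^r\beta_\tau$ is convex and nonnegative. Uniformly in $\tau$, it is bounded on $[-1,1]$, and $G''\sum_k(h_k\circ J_\tau)^2$ is bounded on $\mathbb R$ by (H2). Apply Itô's formula to $\int_{\mathcal O}G(\pi_Nu^\tau)$ and let $N\to\infty$, as in Lemma 4. This gives $\mathbb E\int_0^t(b^\tau-Kv^\tau,b^\tau)\,ds\le C_t$. Since $|v^\tau|\le1$, it follows that $\mathbb E\int_0^t\|b^\tau\|^2ds\le C_t$.

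By monotonicity of $\beta$ and the triangle inequality,
$$(b^\tau-b^\kappa,u^\tau-u^\kappa)\ge-(\tau+\kappa)\|b^\tau\|\|b^\kappa\|,\qquad\|v^\tau-v^\kappa\|\le\|u^\tau-u^\kappa\|+\tau\|b^\tau\|+\kappa\|b^\kappa\| .$$
Itô's formula for the squared norm, the Burkholder–Davis–Gundy inequality and Gronwall's lemma now give
$$\mathbb E\sup_{s\le t}\|u^\tau_s-u^\kappa_s\|^2+\mathbb E\int_0^t\|u^\tau_s-u^\kappa_s\|_V^2\,ds\le C_t(\tau+\kappa).$$

Let $u$ be the limit as $\tau\to0$. Then $v^\tau\to u$ in $L^2(\Omega\times(0,t)\times\mathcal O)$, and almost everywhere along a subsequence. Hence $|u|\le1$. By Fatou's lemma $\beta(u)$ is square integrable, and $b^\tau\to\beta(u)$ weakly in $L^2$. Passing to the limit shows that $u$ solves (1).

Finally, Itô's formula shows that any two solutions satisfy $\mathbb E\|u_t^x-u_t^y\|^2\le e^{(2K+C_B)t}\|x-y\|^2$. This gives uniqueness and the Feller property. The Markov property follows from uniqueness in the usual way [LR, §4.3].
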